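\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the existence of polyharmonic maps\\ in critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of He, Jiang and Lin: if $M^{2m}$ and $N$ are closed Riemannian manifolds and $\pi_{2m}(N)=0$, then each free homotopy class of maps $M\to N$ contains a smooth minimizer of the extrinsic $m$-polyenergy. The proof compares the weak limit $u$ of a minimizing sequence with the projection onto $N$ of $(1+t(-\Delta)^m)^{-1}u$. It needs no $\epsilon$-regularity lemma, no extension theorem and no regularity theorem for weakly polyharmonic maps.
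\end{abstract}

\section{Introduction}
Let $M$ and $N$ be closed Riemannian manifolds, with $N$ isometrically embedded in $\R^K$, and let $m\geq 1$ be an integer. Write $W^{m,2}(M,N)$ for the set of maps in $W^{m,2}(M,\R^K)$ whose values lie in $N$ almost everywhere. The \emph{$m$-polyenergy} of such a map is
\[
E_m(u)=\int_M|\Delta^{\frac m2}u|^2\,dM,
\]
where $\Delta^{\frac m2}$ means $\nabla\Delta^{\frac{m-1}2}$ for odd $m$. Its critical points are the \emph{extrinsic $m$-polyharmonic maps}. Our purpose is to give a simple proof of the following result.

\begin{theorem}[He--Jiang--Lin \cite{HJL}]\label{thm:main}
Let $\dim M=2m$ and $\pi_{2m}(N)=0$. Then every free homotopy class $\alpha\in[M,N]$ contains a smooth extrinsic $m$-polyharmonic map $u_\alpha$ such that $E_m(u_\alpha)\leq E_m(f)$ for all $f\in\alpha\cap W^{m,2}(M,N)$.
\end{theorem}

The case $m=1$ goes back to Lemaire \cite{Lem}, Sacks--Uhlenbeck \cite{SaU} and Schoen--Yau \cite{SY}, and the case $m=2$ to Wang \cite{Wang}. In higher order, Gastel \cite{G} studied the heat flow and Gastel--Nerf \cite{GN} the bubbling of minimizing sequences. The proof in \cite{HJL} glues the weak limit of a minimizing sequence to the terms of the sequence across thin annuli. This gives an $\epsilon$-regularity lemma and then strong convergence. Smoothness of the limit is quoted from the regularity theory of Gastel--Scheven \cite{GS}. One could avoid the gluing by quoting White's theorem on weak limits of Sobolev maps \cite{White}, but that route still rests on \cite{GS}.

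Here one comparison map replaces both the gluing and the regularity theory. Let $u$ be the weak limit, let $\pi$ be the nearest point projection onto $N$, and put
\[
w_t=\pi\big((1+t(-\Delta)^m)^{-1}u\big).
\]
For small $t$ this is a continuous map in $\alpha$, so $E_m(u)\leq E_m(w_t)$. Expanding in eigenfunctions turns this into a differential inequality $\Psi\leq Ct\Psi'$, where $\Psi(t)$ controls the energy of $u$ at high frequencies. Hence $u\in W^{s,2}$ for some $s>m$. The problem is then subcritical, and Leibniz's rule gives smoothness. The only analytic inputs are textbook facts about Sobolev spaces.

Several ideas are borrowed. Lemma \ref{lem:homotopy}, which places $w_t$ in $\alpha$, is essentially due to White \cite{White}; see also Duzaar--Kuwert \cite{DK}. We prove it in full, using the averaging of Schoen--Uhlenbeck \cite{SU2} and Brezis--Nirenberg \cite{BN} and a finite concentration set as in \cite{SaU}. Projected mollifications were used as comparison maps in \cite{SU1}. The differential inequality is a spectral form of Widman's hole-filling \cite{Wid}. A gain of differentiability for minimizers is also a key step in the fractional theory of Mazowiecka--Schikorra \cite{MS}. What we have not seen elsewhere is the global resolvent comparison of Lemmas \ref{lem:comparison} and \ref{lem:gain}. It uses minimality, so it does not reprove the theorem of \cite{GS} on arbitrary weak solutions. The blowup analysis of \cite[Section 4]{HJL} is not needed for Theorem \ref{thm:main} and is not treated here.

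Section \ref{sec:prelim} lists the facts on Sobolev spaces that we use and proves two lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}: Subsection \ref{subsec:gain} contains the comparison argument, and Subsection \ref{subsec:existence} shows that the limit is a smooth minimizer.

\medskip
\noindent\textbf{Convention:} From now on $\dim M=2m$. We fix $\delta>0$ and $\pi\in C_c^\infty(\R^K,\R^K)$ such that $\pi$ is the nearest point projection onto $N$ on $U=\{y:\dist(y,N)<\delta\}$. For $y\in N$, the matrix $D\pi(y)$ is the orthogonal projection onto $T_yN$. The elements of $\alpha$ are continuous maps.

\section{Preliminaries}\label{sec:prelim}
Put $L=(-\Delta)^m$. Let $\{e_j\}$ be an orthonormal basis of $L^2(M)$ consisting of eigenfunctions of $\Delta$, and write $Le_j=\lambda_je_j$. For $s\in\R$ we give $H^s=W^{s,2}$ the norm
\[
\|v\|_s^2=\sum_j(1+\lambda_j)^{s/m}|c_j|^2,\qquad v=\sum_jc_je_j .
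\]
Thus $\|\cdot\|_0$ is the $L^2$-norm, $1+L$ maps $H^{s+2m}$ isometrically onto $H^s$, and
\[
E_m(v)=\langle Lv,v\rangle=\sum_j\lambda_j|c_j|^2,\qquad \|v\|_m^2=\|v\|_0^2+E_m(v).
\]
We use the following standard facts in dimension $2m$. They pass from $\R^{2m}$ to functions and tensors on $M$ by a partition of unity. See \cite[Chapters 1 and 2]{BCD} and \cite[Chapter 13]{T}, and for (S3) see \cite[Theorem 8.3.1]{Hor} or \cite{BH}.
\begin{itemize}
\item[(S1)] \emph{Embeddings.} If $0\leq s<m$, then $H^s\subset L^{2m/(m-s)}$; in particular $H^m\subset W^{1,2m}$. If $s>m$, then $H^s\subset C^0$. Moreover $\|v\|_{L^\infty}^2\leq C\|v\|_0\|v\|_{2m}$.
\item[(S2)] \emph{Composition.} If $s>m$ and $F\in C_c^\infty(\R^K)$, then $v\mapsto F(v)$ takes bounded subsets of $H^s$ to bounded subsets of $H^s$.
\item[(S3)] \emph{Products.} If $s_1+s_2>0$, $r\leq\min\{s_1,s_2\}$ and $r<s_1+s_2-m$, then multiplication extends to a bounded bilinear map $H^{s_1}\times H^{s_2}\to H^r$.
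\end{itemize}

The first lemma is Moser's composition estimate, with a bound in $H^m$ in place of the usual bound in $L^\infty$.

\begin{lemma}\label{lem:chain}
Let $F\in C_c^\infty(\R^K)$ and $\Lambda>0$. There is a constant $C$ such that
\[
\|F(v)\|_{2m}\leq C(1+\|v\|_{2m})\qquad\text{for all } v\in H^{2m}\text{ with }\|v\|_m\leq\Lambda .
\]
\end{lemma}
\begin{proof}
By approximation we may take $v$ smooth. The chain rule and Young's inequality give
\[
\sum_{k=0}^{2m}|\nabla^kF(v)|\leq C\Big(1+\sum_{i=1}^{2m}|\nabla^iv|^{2m/i}\Big).
\]
By (S1) with $s=m-i/2$, and H\"older's inequality for the series defining the norms,
\[
\|\nabla^iv\|_{L^{4m/i}}\leq C\|v\|_{m+i/2}\leq C\|v\|_m^{1-\frac i{2m}}\|v\|_{2m}^{\frac i{2m}} .
\]
So the $L^2$-norm of $|\nabla^iv|^{2m/i}$ is at most $C\Lambda^{2m/i-1}\|v\|_{2m}$.
\end{proof}

The hypothesis on $\pi_{2m}(N)$ enters only through the second lemma.

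\begin{lemma}\label{lem:homotopy}
Suppose $\pi_{2m}(N)=0$. Let $f_k,g_k:M\to N$ be continuous maps, bounded in $W^{1,2m}$, with $\|f_k-g_k\|_{L^1}\to0$. Then $f_k$ and $g_k$ are homotopic for all large $k$.
\end{lemma}
\begin{proof}
Let $r_0$ be half the injectivity radius of $M$. For a continuous $f\in W^{1,2m}(M,N)$ and $0<r\leq r_0$, let $f^r(x)$ be the mean of $f$ over the geodesic ball $B_r(x)$, and set $f^0=f$. Then $f^r(x)$ is continuous in $(x,r)\in M\times[0,r_0]$. Since $f$ takes values in $N$, the Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\dist(f^r(x),N)^{2m}\leq\frac1{|B_r(x)|}\int_{B_r(x)}|f-f^r(x)|^{2m}\leq C_0\int_{B_r(x)}|\nabla f|^{2m},
\end{equation}
with $C_0$ independent of $f$, $x$ and $r$. Define $\epsilon$ by $C_0\epsilon=(\delta/2)^{2m}$.

If the lemma fails, we pass to a subsequence along which $f_k$ is never homotopic to $g_k$ and the measures $\mu_k=(|\nabla f_k|^{2m}+|\nabla g_k|^{2m})\,dM$ converge weakly to a finite measure $\mu$. Only finitely many points have $\mu$-mass at least $\epsilon$. Take disjoint small closed balls $D_1,\dots,D_l$ centered at these points, and let $X$ be the complement of their interiors. Each point of $X$ is the center of a ball $B$ with $\mu(\overline B)<\epsilon$, and hence with $\mu_k(B)<\epsilon$ for large $k$. As $X$ is compact, there is $\rho\in(0,r_0]$ such that, for all large $k$,
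\[
\mu_k(B_\rho(x))<\epsilon\qquad\text{for every }x\in X .
\]
By \eqref{eq:poincare}, $f_k^r$ and $g_k^r$ are within $\delta/2$ of $N$ on $X$ for all $r\in[0,\rho]$. Since $\rho$ is fixed, for large $k$ we also have
\[
\sup_M|f_k^\rho-g_k^\rho|\leq C\rho^{-2m}\|f_k-g_k\|_{L^1}<\delta/2 .
\]
Now deform $f_k$ to $f_k^\rho$ by increasing $r$, then linearly to $g_k^\rho$, and then to $g_k$ by decreasing $r$. On $X$ this deformation stays in $U$. Composing with $\pi$ gives a homotopy $X\times[0,1]\to N$ from $f_k|_X$ to $g_k|_X$.

Together with $f_k$ on $D_i\times\{0\}$ and $g_k$ on $D_i\times\{1\}$, this homotopy defines a map from the $2m$-sphere $\partial(D_i\times[0,1])$ to $N$. It extends to $D_i\times[0,1]$ because $\pi_{2m}(N)=0$. Thus $f_k$ is homotopic to $g_k$ on $M$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $\mathcal E$ be the infimum of $E_m$ over the nonempty set $\alpha\cap H^m$, and let $u_k$ be a minimizing sequence in this set. As $N$ is compact, $u_k$ is bounded in $H^m$. After passing to a subsequence, $u_k$ converges weakly in $H^m$ and strongly in $L^2$ to a map $u\in W^{m,2}(M,N)$, and
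\begin{equation}\label{eq:lsc}
E_m(u)\leq\mathcal E .
\end{equation}
We first show that $u\in H^s$ for some $s>m$, and then that $u$ is a smooth minimizer in $\alpha$. Constants may depend on $u$, but never on the parameter $t$ below.

\subsection{Higher differentiability of the weak limit}\label{subsec:gain}
Write $u=\sum_jc_je_j$. For $t>0$ define
\[
v_t=(1+tL)^{-1}u=\sum_j\frac{c_j}{1+t\lambda_j}\,e_j,\qquad
\Psi(t)=t+\sum_j\frac{t\lambda_j^2}{1+t\lambda_j}\,|c_j|^2 .
\]
The map $v_t$ lies in $H^{3m}$, so it is continuous. Termwise differentiation gives
\[
\Psi'(t)=1+\sum_j\frac{\lambda_j^2}{(1+t\lambda_j)^2}\,|c_j|^2=1+\|Lv_t\|_0^2 .
\]
Comparing the two series, and using dominated convergence with $\sum_j\lambda_j|c_j|^2<\infty$, we get
\begin{equation}\label{eq:Psi}
t\leq t\Psi'(t)\leq\Psi(t),\qquad \lim_{t\to0}\Psi(t)=0 .
\end{equation}
We have $u-v_t=tLv_t$, $\|v_t\|_m\leq\|u\|_m$ and $\|v_t\|_{2m}\leq\|u\|_0+\|Lv_t\|_0$. Together with Lemma \ref{lem:chain}, these give, for each $F\in C_c^\infty(\R^K)$,
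\begin{equation}\label{eq:basic}
\|u-v_t\|_0\leq t\sqrt{\Psi'(t)},\qquad
\|v_t\|_{2m}+\|F(v_t)\|_{2m}\leq C_F\sqrt{\Psi'(t)} .
\end{equation}

\begin{lemma}\label{lem:comparison}
There is $C_1>0$ such that, for all small $t>0$, the map $w_t=\pi(v_t)$ belongs to $\alpha\cap H^m$ and
\begin{equation}\label{eq:comparison}
E_m(w_t)\leq E_m(u)-\Psi(t)+C_1t\Psi'(t).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step One}: $w_t$ takes values in $N$. Choose $\zeta\in C_c^\infty(U)$ with $\zeta=1$ on $N$. Almost everywhere,
\[
|1-\zeta(v_t)|=|\zeta(u)-\zeta(v_t)|\leq C|u-v_t| .
\]
By (S1), \eqref{eq:basic} and \eqref{eq:Psi},
\[
\|1-\zeta(v_t)\|_{L^\infty}^2\leq C\|u-v_t\|_0\,\|1-\zeta(v_t)\|_{2m}\leq Ct\Psi'(t)\longrightarrow0\quad\text{as }t\to0 .
\]
So for small $t$ the function $\zeta(v_t)$ has no zero, and therefore $v_t(M)\subset U$. Hence $w_t$ is a continuous map into $N$, and $w_t\in H^{2m}$ by \eqref{eq:basic}. Since $w_t(x)$ is the point of $N$ nearest to $v_t(x)$,
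\begin{equation}\label{eq:nearest}
|w_t-v_t|\leq|u-v_t|\quad\text{almost everywhere}.
\end{equation}

\medskip
\noindent\textbf{Step Two}: the energy estimate. Smoothing lowers the energy by
\[
E_m(u)-E_m(v_t)=\sum_j\lambda_j\Big(1-\frac1{(1+t\lambda_j)^2}\Big)|c_j|^2
\geq\sum_j\lambda_j\Big(1-\frac1{1+t\lambda_j}\Big)|c_j|^2=\Psi(t)-t .
\]
By \eqref{eq:nearest} and \eqref{eq:basic}, projecting raises it by
\[
E_m(w_t)-E_m(v_t)=\langle L(w_t+v_t),\,w_t-v_t\rangle\leq\|w_t+v_t\|_{2m}\,\|u-v_t\|_0\leq Ct\Psi'(t).
\]
Since $t\leq t\Psi'(t)$, these two inequalities give \eqref{eq:comparison}.

\medskip
\noindent\textbf{Step Three}: $w_t\in\alpha$. By \eqref{eq:comparison} and \eqref{eq:Psi}, $w_t$ stays bounded in $H^m\subset W^{1,2m}$ as $t\to0$. Also $\|w_t-u\|_0\leq2\|u-v_t\|_0\to0$. So for any sequence $t_k\to0$, Lemma \ref{lem:homotopy} shows that $w_{t_k}$ is homotopic to $u_k$ for large $k$. Hence $w_t\in\alpha$ for all small $t$.
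\end{proof}

\begin{lemma}\label{lem:gain}
The map $u$ belongs to $H^s$ for some $s>m$.
\end{lemma}
\begin{proof}
For small $t$ we have $E_m(u)\leq\mathcal E\leq E_m(w_t)$, by \eqref{eq:lsc} and Lemma \ref{lem:comparison}. Then \eqref{eq:comparison} yields
\[
\Psi(t)\leq C_1t\Psi'(t).
\]
With $\theta=1/C_1$, this says that $t^{-\theta}\Psi(t)$ is nondecreasing for small $t$. Thus $\Psi(t)\leq Ct^\theta$ for small $t$, and
\[
\sum_{\lambda_j\geq1/t}\lambda_j|c_j|^2\leq2\Psi(t)\leq Ct^\theta .
\]
Taking $t=2^{-l}$ for large integers $l$, we find
\[
\sum_{2^l\leq\lambda_j<2^{l+1}}\lambda_j^{1+\theta/2}|c_j|^2\leq C2^{-l\theta/2}.
\]
Summing over $l$ gives $u\in H^{m+m\theta/2}$.
\end{proof}

\subsection{Existence of smooth minimizers}\label{subsec:existence}
By Lemma \ref{lem:gain} and (S1), $u$ is a continuous map into $N$. Lemma \ref{lem:homotopy}, applied to $u_k$ and the constant sequence $u$, gives $u\in\alpha$. Hence $E_m(u)=\mathcal E$ by \eqref{eq:lsc}. The next lemma finishes the proof of Theorem \ref{thm:main}, with $u_\alpha=u$.

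\begin{lemma}\label{lem:smooth}
The minimizer $u$ is a smooth extrinsic $m$-polyharmonic map.
\end{lemma}
\begin{proof}
Let $s>m$ be any number with $u\in H^s$, and put $P=D\pi(u)$. Then $P\in H^s$ by (S2). For $\chi\in C^\infty(M,\R^K)$ and small $|\tau|$, the map $\pi(u+\tau\chi)$ lies in $\alpha\cap H^m$. By Taylor's formula it equals $u+\tau P\chi+\tau^2R_\tau$, where $R_\tau$ is bounded in $H^s$ by (S2). Minimality therefore gives $\langle Lu,P\chi\rangle=0$, which is the weak polyharmonic map equation. As $P$ is symmetric, it reads
\[
P\Delta^mu=0 .
\]
Differentiating $u=\pi(u)$ gives $\nabla u=P\nabla u$. Apply $\Delta^{m-1}\Div$, which is a metric contraction of $\nabla^{2m-1}$, to both sides. By Leibniz's rule,
\begin{equation}\label{eq:leibniz}
\Delta^mu=\Delta^{m-1}\Div(P\nabla u)=P\Delta^mu+\sum_{i=1}^{2m-1}\nabla^iP*\nabla^{2m-i}u,
\end{equation}
where $*$ denotes a linear combination of metric contractions. In each product the Sobolev orders of the two factors add up to $2s-2m>0$. So by (S3) all the products are defined, and Leibniz's rule extends by density from smooth pairs $(P,u)$ to pairs in $H^s\times H^s$.

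The first term on the right of \eqref{eq:leibniz} vanishes. In each remaining term both factors lie in $H^{s-2m+1}$. Put $\gamma=\min\{1,\frac12(s-m)\}$ and $r=s-2m+\gamma$. Then $r\leq s-2m+1$ and $r<(2s-2m)-m$, so (S3) gives $\Delta^mu\in H^r$. Hence $(1+L)u\in H^r$, that is, $u\in H^{s+\gamma}$. The gain $\gamma$ is positive and nondecreasing in $s$. Iterating, we see that $u$ lies in every $H^s$, so it is smooth.
\end{proof}

\begin{remark}
In \cite{HJL} the energy is minimized over the Sobolev homotopy class, which is the $W^{m,2}$-closure of the smooth maps in $\alpha$. Since $E_m$ is continuous on $W^{m,2}$, the map $u$ minimizes over that class too. The strong convergence proved there also follows: $E_m(u_k)\to E_m(u)$ gives $\|u_k\|_m\to\|u\|_m$, and so $u_k\to u$ in $W^{m,2}$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

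\bibitem{BH} A. Behzadan and M. Holst, \emph{Multiplication in Sobolev spaces, revisited}, Ark. Mat. 59 (2021), 275--306.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO, I. Compact manifolds without boundaries}, Selecta Math. (N.S.) 1 (1995), 197--263.

\bibitem{DK} F. Duzaar and E. Kuwert, \emph{Minimization of conformally invariant energies in homotopy classes}, Calc. Var. Partial Differential Equations 6 (1998), 285--313.

\bibitem{G} A. Gastel, \emph{The extrinsic polyharmonic map heat flow in the critical dimension}, Adv. Geom. 6 (2006), 501--521.

\bibitem{GN} A. Gastel and A. J. Nerf, \emph{Minimizing sequences for conformally invariant integrals of higher order}, Calc. Var. Partial Differential Equations 47 (2013), 499--521.

\bibitem{GS} A. Gastel and C. Scheven, \emph{Regularity of polyharmonic maps in the critical dimension}, Comm. Anal. Geom. 17 (2009), 185--226.

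\bibitem{HJL} W. He, R. Jiang and L. Lin, \emph{Existence of polyharmonic maps in critical dimensions}, arXiv:1911.00849.

\bibitem{Hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{Lem} L. Lemaire, \emph{Applications harmoniques de surfaces riemanniennes}, J. Differential Geom. 13 (1978), 51--78.

\bibitem{MS} K. Mazowiecka and A. Schikorra, \emph{Minimal $W^{s,n/s}$-harmonic maps in homotopy classes}, arXiv:2006.07138.

\bibitem{SaU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{SU1} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem{SU2} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

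\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Wang} C. Y. Wang, \emph{Heat flow of biharmonic maps in dimensions four and its application}, Pure Appl. Math. Q. 3 (2007), 595--613.

\bibitem{White} B. White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math. 160 (1988), 1--17.

\bibitem{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
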